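\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Fast-Decodable Space--Time Codes of Minimal Delay for the $N$-Relay MIMO Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, full-rate space--time codes are constructed that achieve the optimal Diversity-Multiplexing Tradeoff (DMT) of the Rayleigh fading Nonorthogonal Amplify-and-Forward (NAF) channel with half the delay of the known algebraic codes. The construction covers every number $N\ge2$ of relays and all numbers $n_s\ge n_r$ and $n_d$ of source, relay and destination antennas, except $n_s=n_d=1$. For a real alphabet $S$, the worst-case decoding complexity is $|S|^{3N}$ if $n_s=1$, as opposed to $|S|^{5N}$ for the codes of Barreal, Hollanti and Markin. It is $|S|^{12N}$ if $n_s=2$, and at most $|S|^{(4n_s^2-n_s)N}$ in general.

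Further, it is shown that for $n_d\ge n_s$ no DMT-optimal linear code has a smaller delay, and that none, whatever its delay, admits junction tree decoding with complexity below $|S|^{3n_s^2N}$. The proposed codes thus have the least possible complexity for one and two source antennas.
\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{elays} give a small wireless terminal the reliability of a large antenna array. The price is paid at the destination. A codeword has to be spread over all relays, and the cost of Maximum-Likelihood (ML) decoding grows exponentially with their number. It is therefore natural to ask for the smallest decoding complexity that is compatible with optimal performance.

\subsection{Related Work and Contributions}
The NAF protocol was introduced in \cite{nabar}, and its DMT \cite{zheng} for single-antenna terminals was found in \cite{azarian}. Yang and Belfiore \cite{yang} extended the protocol to Multiple-Input Multiple-Output (MIMO) terminals. They showed that the optimal DMT is achieved by full-rate block-diagonal Space--Time (ST) codes with $N$ blocks of size $2n_s\times2n_s$ and the Nonvanishing Determinant (NVD) property. Such a code carries $8n_s^2N$ real symbols. The codes in \cite{sreeram} have the same size.

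Building on \cite{hollanti}, Barreal, Hollanti and Markin \cite{barreal} constructed Fast-Decodable (FD) block-diagonal NVD codes; see also the survey \cite{survey}. Their Theorem~1 gives, for $n_s=n_r=1$ and $n_d\ge2$, DMT-optimal codes of rate $4$ real symbols per channel use (rscu) and complexity $|S|^{5N}$. Their Theorem~2 gives codes with $4\times4$ blocks, rate $2$ rscu and complexity down to $|S|^{2N}$, provided that $2N+1\ge5$ is prime. Lower bounds for square codes were proved in \cite{berhuy}. Junction tree decoding, which includes conditional group decoding, was applied to ST codes in \cite{natarajan}.

The NVD criterion protects a code against every channel matrix, and the relay channel needs less. We halve the length of the blocks and impose a determinant condition on the $2N$ half-frames separately. The relayed signal may then cancel the direct one, and the main task is to show that this is too rare to affect the DMT. The contributions of this article are:
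\begin{itemize}
\item Theorem~\ref{thm:main}, which gives DMT-optimal full-rate codes with blocks of size $2n_s\times n_s$. For $n_s=1$ and $N,n_d\ge2$ the codes are explicit and conditionally $2$-group decodable. They have the rate of \cite[Thm.~1]{barreal}, half the delay, and complexity $|S|^{3N}$. For $n_s\ge2$ they depend on fixed precoding matrices, almost every choice of which works.
\item Theorem~\ref{thm:lower}, which shows for $n_d\ge n_s$ that this delay is minimal, and that the complexity exponent is optimal for $n_s\le2$ and within a factor $4/3$ of the optimum in general. It also shows that full-rate codes with the NVD property of \cite{yang,barreal} need complexity at least $|S|^{4n_s^2N}$. Giving up that property is thus unavoidable.
\item Theorem~\ref{thm:siso}, which treats the excluded case $n_s=n_r=n_d=1$ with complexity $|S|^{3N+2}$.
\item Proposition~\ref{prop:two}, an elementary complement. It lowers the complexity $|S|^{2N}$ of \cite[Thm.~2]{barreal} to the optimal $|S|^N$ for every $N$, with no loss in rate or diversity on the relay channel.
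\end{itemize}

The underlying lattices are multi-block division algebra lattices as in \cite{yang,elia}, and algebraic rotations were used to obtain full diversity on the NAF channel in \cite{kraidy}. Averaging over lattices is a standard route to the DMT \cite{elgamal}. Eigenvalue estimates related to Lemma~\ref{lem:update} appear in \cite{yang2,karmakar}.

Section~\ref{sec:stc} describes the codes and their decoding complexity. Section~\ref{sec:channel} analyzes the relay channel, and Section~\ref{sec:main} contains the main results. Section~\ref{sec:conclusion} lists what remains open.

\section{Space--Time Codes}\label{sec:stc}
Throughout, we write $n=n_s$, $m=n_r$, $p=n_d$ and $\imath=\sqrt{-1}$. As in \cite{yang,barreal}, we assume $m\le n$. A codeword is a tuple $X=(X_1,\dots,X_N)$ of complex $2n\times T$ blocks. The upper and lower halves of $X_j$ are denoted by $X_{j,1}$ and $X_{j,2}$.

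\begin{definition}
A \emph{linear code} of rank $k$ and length $T$ consists of the tuples $\sum_{i=1}^ks_iB^{(i)}$, $s_i\in S$, where the \emph{weight matrices} $B^{(i)}$ are fixed and linearly independent over $\mathbb R$, and $S=\{\pm1,\pm3,\dots,\pm(q-1)\}$. Its \emph{lattice} is the $\mathbb Z$-span of the $B^{(i)}$. Its \emph{rate} is $R=k/(NT)$ rscu, and it is \emph{full-rate} if $R=4n$.
\end{definition}

The rate is normalized as in \cite{barreal}, where $T=2n$. A codeword occupies $2NT$ physical channel uses. Codes with the same $R$ and $S$ have the same data rate, whatever their lengths.

\subsection{Space--Time Codes from Division Algebras}
We start from a division algebra $\mathcal C\subset\Mat(n,\mathbb C)$ of degree $n$ over an imaginary quadratic field $\mathbf F$, with a $\mathbb Q$-basis $\mathcal B$ chosen as follows.
\begin{itemize}
\item If $n=1$, then $\mathcal C=\mathbb Q(\imath)$ and $\mathcal B=\{1,\imath\}$.
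\item If $n=2$, then $\mathcal C=(-1,-1)_{\mathbb Q(\sqrt{-7})}$, the algebra of the Silver code \cite{silver}. It is division because $2$ splits in $\mathbb Q(\sqrt{-7})$. The basis consists of the four Alamouti matrices $1,\mathbf i,\mathbf j,\mathbf k$ and their multiples by $\sqrt{-7}$.
\item If $n\ge3$, take a prime $\ell\equiv1\bmod 2n$ and the totally real subfield $\mathbf L$ of degree $n$ of $\mathbb Q(\zeta_\ell)$. Let $\gamma$ be a Gaussian prime whose norm is a prime and a primitive root modulo $\ell$. As $\gamma$ is inert in $\mathbf L(\imath)$, none of $\gamma,\dots,\gamma^{n-1}$ is a norm, so the cyclic algebra $\mathcal C=(\mathbf L(\imath)/\mathbb Q(\imath),\sigma,\gamma)$ is division. We use its left-regular representation and let $\mathcal B$ contain bases of $\mathbf L$ and $\imath\mathbf L$. These consist of real and of purely imaginary diagonal matrices, respectively.
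\end{itemize}

Choose a totally real field $\mathbf E$ of degree $N$ and a totally positive nonsquare $\theta\in\mathbf E$ such that every rational prime below a ramified prime of $\mathcal C$ splits completely in $\mathbf E(\sqrt\theta)$. This is possible by weak approximation. For $\mathbf E$, approximate a separable split polynomial at these primes and at infinity, and an Eisenstein polynomial at another prime. For $\theta$, take a positive rational that is a square at the given primes but not in $\mathbf E$. The algebra $\mathcal D=\mathcal C\otimes_{\mathbb Q}\mathbf E(\sqrt\theta)$ has the same nontrivial local indices as $\mathcal C$. The index is their least common multiple \cite[\S32]{reiner}, so $\mathcal D$ is division.

Let $\sigma_1,\dots,\sigma_N$ be the embeddings of $\mathbf E$. For $A\in\mathcal B$ and $\beta$ in an integral basis of $\mathbf E$, form the two tuples
\begin{equation}\label{eq:weights}
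\Bigl(\sigma_j(\beta)\begin{bmatrix}A\\A\end{bmatrix}\Bigr)_{j=1}^N,\qquad
\Bigl(\sigma_j(\beta)\sqrt{\sigma_j(\theta)}\begin{bmatrix}A\\-A\end{bmatrix}\Bigr)_{j=1}^N .
\end{equation}
They are the images of a $\mathbb Q$-basis of $\mathcal D$ in $\mathcal D\otimes\mathbb R\cong\Mat(n,\mathbb C)^{2N}$, and generate a lattice $\Lambda$ of rank $4n^2N$. For $Z\in\Lambda$, the product of the $2N$ determinants $\det Z_{j,i}$ is the norm to $\mathbf F$ of a reduced norm, and has bounded denominator. Hence there is $c>0$ with
\begin{equation}\label{eq:nvd}
\Nm(Z):=\prod_{j=1}^N|\det Z_{j,1}\det Z_{j,2}|^2\ge c\qquad(0\ne Z\in\Lambda).
\end{equation}

\begin{definition}
Let $\mathcal U$ be the set of tuples $U=(U_{j,i})\in\Mat(n,\mathbb C)^{2N}$ with all $\|U_{j,i}-I\|\le1/2$ in operator norm. The code $\mathcal X_U$ has as weight matrices the tuples \eqref{eq:weights}, multiplied componentwise on the left by $U$. It is full-rate, of length $n$, and has lattice $U\Lambda$.
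\end{definition}

The lattice $U\Lambda$ satisfies \eqref{eq:nvd} uniformly in $U$. On average it also behaves like a random lattice.

\begin{lemma}\label{lem:mean}
Let $U$ be uniform on $\mathcal U$. The expected number of nonzero points of $U\Lambda$ in a Borel set $\cE$ is $O(\vol\cE)$, with a constant depending only on $\Lambda$.
\end{lemma}
\begin{proof}
For $Z\ne0$, the density of $UZ$ at $Y$ is a constant times $\Nm(Z)^{-n}$ if $YZ^{-1}\in\mathcal U$, and zero otherwise. Fix $Y$ at which some of these densities is nonzero. For every contributing $Z$, the numbers $\Nm(Z)$ and $\Nm(Y)$ agree up to a bounded factor, and $ZY^{-1}$ lies in a fixed ball. In particular $\Nm(Y)$ is bounded below. By \eqref{eq:nvd} and Hadamard's inequality, the minimum distance of $\Lambda Y^{-1}$ is at least a constant times $\Nm(Y)^{-1/(4nN)}$. The dimension being $4n^2N$, only $O(\Nm(Y)^n)$ points contribute. The sum of the densities is therefore bounded.
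\end{proof}

\subsection{Fast-Decodable Space--Time Codes}
Weight matrices $B,B'$ are \emph{mutually orthogonal} if $B_jB_j'^\dagger+B_j'B_j^\dagger=0$ for all $j$. The ML metric, a quadratic polynomial in the symbols, then has no term involving both of their symbols. Call two symbols \emph{neighbors} if their weight matrices are not mutually orthogonal. Minimizing the metric over a symbol with $\nu$ neighbors takes $O(|S|^{\nu+1})$ operations. It eliminates the symbol and leaves a table indexed by its neighbors, which become neighbors of each other.

\begin{definition}
The \emph{decoding exponent} $\kappa$ of a code is the minimum, over all orders of elimination, of the largest value of $\nu+1$ that occurs.
\end{definition}

Thus $|S|^\kappa$ is the complexity order of the best junction tree decoder \cite{natarajan}. A code is \emph{conditionally $g$-group decodable} if, after removing a set $\Gamma_0$ of symbols, the rest splits into mutually orthogonal groups $\Gamma_1,\dots,\Gamma_g$. Eliminating $\Gamma_0$ last gives $\kappa\le|\Gamma_0|+\max_{i\ge1}|\Gamma_i|$. The right side is the exponent used in \cite{barreal}, so lower bounds on $\kappa$ apply to it as well.

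\begin{proposition}\label{prop:exponent}
The code $\mathcal X_U$ has $\kappa\le12N$ if $n=2$. For $n\ne2$ it is conditionally $2$-group decodable with exponent $(4n^2-n)N$.
\end{proposition}
\begin{proof}
The weight matrices of the first kind in \eqref{eq:weights} have blocks $\sigma_j(\beta)\left[\begin{smallmatrix}U_{j,1}\\U_{j,2}\end{smallmatrix}\right]A$ with $\sigma_j(\beta)$ real. Two of them are mutually orthogonal whenever $AA'^\dagger+A'A^\dagger=0$. For $n\ne2$, the real and the imaginary diagonal matrices give two such groups of size $nN$.

For $n=2$, each $A\in\mathcal B$ gives a group of $N$ symbols of the first kind. The group of an Alamouti matrix $A$ is orthogonal to those of the other three and to that of $\sqrt{-7}A$. Eliminate the four Alamouti groups first. Each step involves at most $N+3N+8N$ symbols, and $12N$ symbols remain.
\end{proof}

\section{The Relay Channel and Its Tradeoff}\label{sec:channel}
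\subsection{MIMO Relay Channel}
The relays take turns. Relay $j$ listens in the first half of frame $j$ and forwards its signal with a fixed gain in the second half. With $\rho$ the signal-to-noise ratio, the destination receives
\[
\sqrt\rho\,FX_{j,1}+V_{j,1},\qquad
\sqrt\rho\,FX_{j,2}+G_j(\sqrt\rho\,H_jX_{j,1}+V_{j,0})+V_{j,2}.
\]
The matrices $F$, $H_j$, $G_j$ have sizes $p\times n$, $m\times n$, $p\times m$ and are known at the destination. All their entries and those of the noise matrices $V_{j,i}$ are independent standard complex Gaussians. Codewords are scaled by $1/q$. Constant power and path loss factors do not affect exponents and are omitted. Put
\[
\cH_j=\begin{bmatrix}F&0\\G_jH_j&F\end{bmatrix},\qquad P_j=I+\rho\,\cH_j^\dagger\cH_j,
\]
and let $P_{j,1},P_{j,2}$ be the two diagonal $n\times n$ blocks of $P_j$. The noise in frame $j$ has covariance $\Omega_j=\diag(I,I+G_jG_j^\dagger)$.

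\begin{remark}
Mutual orthogonality is also necessary for a cross term of the metric to vanish identically on this channel. The coefficient is proportional to $\sum_j\tr(\cH_j^\dagger\Omega_j^{-1}\cH_jM_j)$ with $M_j=B_jB_j'^\dagger+B_j'B_j^\dagger$. Its parts of degree two and one in $H_j$ determine the upper left and off-diagonal blocks of $M_j$. The dependence of the rest on $G_j$ determines the lower right block.
\end{remark}

We write $f\doteq\rho^x$ for $f=\rho^{x+o(1)}$. At \emph{multiplexing gain} $r$ the alphabet satisfies $q^k\doteq\rho^{2NTr}$, that is, $q^2\doteq\rho^{4r/R}$. The \emph{diversity gain} is $\liminf(-\log_\rho P_e)$, where $P_e$ is the ML error probability. We always discard the event that some channel or noise entry exceeds $\log\rho$, whose probability decays faster than every power of $\rho$.

Let $Q(\rho,u)$ be the probability that the ellipsoid
\[
\cE(\rho,u)=\Bigl\{Y:\sum_j\tr(Y_j^\dagger P_jY_j)\le u\Bigr\}
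\]
contains a nonzero point of the code lattice. It is nonincreasing in $\rho$ and nondecreasing in $u$. If an error occurs, then after whitening the received difference of two codewords is at most twice as long as the noise. Unscaled differences have norm $O(q)$. Hence, up to the discarded event,
\begin{equation}\label{eq:error}
P_e\le Q(\rho,q^2\rho^{o(1)}).
\end{equation}

\subsection{Eigenvalue Profiles}
The \emph{profile} of a Hermitian matrix $\Sigma\succeq I$ is the nonincreasing step function that assigns to $t>0$ the number of eigenvalues exceeding $\rho^t$. Its integral is $\log_\rho\det\Sigma$. Profiles are compared in $L^1$. All matrices below have norm at most $\rho^{1+o(1)}$, so only $0<t<1$ matters, and integrals are over this interval unless stated otherwise.

A random quantity has \emph{rate function} $\sC$ if it lies in a closed set with probability at most $\rho^{-\inf\sC+o(1)}$, and in an open set with probability at least $\rho^{-\inf\sC-o(1)}$, the infimum being over the set. For a standard complex Gaussian $g$, the \emph{depth} $v=-\log_\rho|g|^2$ has rate function $v$ on $[0,\infty)$ and $\infty$ elsewhere.

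\begin{lemma}\label{lem:update}
Let $\Sigma\succeq I$ have size $M$ and profile $a$. Let $Z\succeq0$, let $b$ be the profile of $I+Z$, and let $G$ be an independent standard Gaussian matrix. Up to $o(1)$, the profile $w$ of $\Sigma+GZG^\dagger$ is a fixed Lipschitz function of $a$, $b$ and finitely many independent depths, which are independent of $(\Sigma,Z)$. Nonnegative depths produce exactly the profiles with $a\le w\le\min(M,a+b)$. The least sum of nonnegative depths producing $w$ is
\[
\int(a+b-w)(M-w)\,dt .
\]
\end{lemma}
\begin{proof}
Replacing $Z$ by $I+Z$ changes $w$ by $o(1)$. By unitary invariance, we may thus add terms $\rho^\zeta gg^\dagger$ one at a time, one for each eigenvalue $\rho^\zeta$ of $I+Z$, in decreasing order. Each $g$ is expanded in an eigenbasis of the current matrix.

Consider one step, for which $b$ is the indicator of $(0,\zeta)$. Let $\rho^{\phi_i}$ and $\rho^{\omega_i}$ be the eigenvalues before and after it, in decreasing order. Put $D_k=\sum_{i\le k}(\omega_i-\phi_i)$ and $x_i=\zeta-v_i$, where $v_i$ is the depth of $g_i$. The product of the $k$ largest eigenvalues equals the largest principal $k\times k$ minor up to a bounded factor. Therefore, up to $o(1)$,
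\begin{equation}\label{eq:minors}
D_k=\max\bigl\{0,\ \max_i\,(x_i-\max(\phi_i,\phi_k))\bigr\}.
\end{equation}
For nonnegative depths, interlacing and Weyl's inequality give $\phi_i\le\omega_i\le\phi_{i-1}$ and $\omega_i\le\max(\phi_i,\zeta)$. These are the stated constraints on $w$.

Given such $\omega$, put $y_i=\phi_i+D_i$. Then \eqref{eq:minors} forces $x_i\le\min(\zeta,y_i)$. The $y_i$ are nonincreasing by interlacing. Also $D_i=0$ if $\phi_i\ge\zeta$, and $y_i\le\zeta$ otherwise. Hence $x_i=\min(\zeta,y_i)$ satisfies \eqref{eq:minors}, and the least sum of depths is
\[
\sum_i(\zeta-\phi_i)^+-\sum_i(M-i+1)(\omega_i-\phi_i)=\int_0^\zeta(M-a)(1+a-w)\,dt .
\]
In words, at each level $t<\zeta$ the count either rises by one at no cost, or stays at cost $M$ minus the count.

In general, $b(t)$ steps have $\zeta>t$. Among them $a+b-w$ leave the count unchanged, each at cost at least $M-w$. Equality holds if the profile after $k$ steps is $\min(a+k,w)$, and this sequence of profiles meets the constraints of every step.
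\end{proof}

\begin{definition}
A \emph{configuration} is a tuple $(a,b_1,w_1,\dots,b_N,w_N)$ of integer-valued step functions on $(0,1)$ such that, with $a'(t)=a(1-t)$,
\begin{equation}\label{eq:adm}
0\le a\le n,\qquad0\le b_j\le\min(m,n-a'),\qquad a\le w_j\le\min(p,a+b_j).
\end{equation}
It is \emph{monotone} if all its functions are nonincreasing. We put
\begin{align*}
\sC&=\int\Bigl[(n-a)(p-a)+\sum_j\bigl((n-a'-b_j)(m-b_j)+(a+b_j-w_j)(p-w_j)\bigr)\Bigr]dt,\\
\sI&=\sum_j\int(a+w_j)\,dt,\qquad\sW=\sum_j\int\max(w_j,2w_j-b_j)\,dt .
\end{align*}
\end{definition}

The monotone configurations form a compact set on which $\sC$, $\sI$ and $\sW$ are continuous.

\begin{proposition}\label{prop:ldp}
Let $\Sigma=I+\rho FF^\dagger$ and $Z_j=\rho H_j(I+\rho F^\dagger F)^{-1}H_j^\dagger$. The profiles $a$, $b_j$, $w_j$ of $\Sigma$, $I+Z_j$, $\Sigma+G_jZ_jG_j^\dagger$ have joint rate function $\sC$ on the monotone configurations, and $\infty$ elsewhere. Moreover,
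\begin{equation}\label{eq:dets}
\prod_j\det P_j\doteq\rho^{\sI},\qquad
\prod_j\frac{(\det P_j)^2}{\det P_{j,1}\det P_{j,2}}\ge\rho^{\sW-o(1)} .
\end{equation}
\end{proposition}
\begin{proof}
The matrix $I+\rho(I+\rho F^\dagger F)^{-1}$ has profile $n-a'$ up to $o(1)$. Apply Lemma~\ref{lem:update} to $F$, then to each $H_j$, then to each $G_j$. The first claim follows from the contraction principle \cite[\S4.2]{dembo}: the rate function of a continuous image, perturbed by $o(1)$, is obtained by minimizing over preimages.

Schur complements give
\[
\det P_j=\det\Sigma\,\det(\Sigma+G_jZ_jG_j^\dagger),\qquad
\det P_{j,1}=\det\Sigma\,\det(I+G_jZ_jG_j^\dagger),
\]
and $\det P_{j,2}=\det\Sigma$. Up to $o(1)$, the profile of $I+G_jZ_jG_j^\dagger$ is at most $\min(b_j,w_j)$. This yields \eqref{eq:dets}.
\end{proof}

Define
\[
d(r)=\min\{\sC:\sI\le2Nr\},\qquad L(s)=\min(\sC+s\sI)\quad(s\ge0),
\]
both minima being over monotone configurations.

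\begin{lemma}\label{lem:convex}
Every configuration, monotone or not, satisfies $\sC+s\sI\ge L(s)$. For each $0<r\le\min(n,p)$ there is $s\ge0$ with $d(r)=L(s)-2Nrs$.
\end{lemma}
\begin{proof}
Given $a$ and $b$, the least admissible $w$ minimizing $(a+b-w)(p-w)+s(w-a)$ is
\[
w^*(a,b)=\min\bigl\{a+b,\ p,\ \max\bigl(a,\lceil(a+b+p-1-s)/2\rceil\bigr)\bigr\},
\]
which is nondecreasing in $a$ and $b$. The minimum is $\mu(b,p-a)$, where
\[
\mu(b,z)=\sum_{i=1}^{\min(b,z)}h(b+z+1-2i),\qquad h(x)=\min(s,x).
\]
Let $h''$ denote the central second difference. For $b\ge z\ge1$ and $x=b-z+1$,
\[
\mu(b,z)-\mu(b-1,z)-\mu(b,z-1)+\mu(b-1,z-1)=h(x)-h(x-1)+\sum_{i=1}^{z-1}h''(x+2i-1).
\]
This is nonnegative, since $h''\le0$ and $\sum_{y\ge x}h''(y)=h(x-1)-h(x)$. By symmetry, all mixed differences of $\mu$ are nonnegative.

To \emph{sort} a configuration, replace $a$ and the $b_j$ by their nonincreasing rearrangements, and then $w_j$ by $w^*(a,b_j)$. This also rearranges $n-a'$, so the result is a monotone configuration. After minimizing over $w_j$, the only terms of $\sC+s\sI$ that involve two functions are $-(n-a')b_j$ and $\mu(b_j,p-a)$. Their mixed differences in $(n-a',b_j)$ and $(a,b_j)$, respectively, are nonpositive. The integral of such a term is least when both functions are nonincreasing \cite{lorentz}. So sorting does not increase $\sC+s\sI$, which proves the first claim.

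Next, the monotone minimizers of $\sC+s\sI$ form a connected set. Replacing $w_j$ by $w^*(a,b_j)$ on a growing interval $(\tau,1)$ joins each of them to a sorted one. Given two sorted minimizers, exchange their values on $(\tau,1-\tau)$. This gives two configurations whose values add up to $2L(s)$, so both have value $L(s)$. Sorting one of them gives a continuous path as $\tau$ runs through $[0,1/2]$.

Hence the values of $\sI$ on the minimizers form an interval $J_s$. By compactness, the set of $s$ with $J_s$ below $2Nr$ and the set with $J_s$ above $2Nr$ are open in $[0,\infty)$. The only configuration with $\sC=0$ has $\sI=2N\min(n,p)$, so $0$ is not in the first set. The zero configuration has $\sI=0$, so large $s$ are not in the second. Thus some $J_s$ contains $2Nr$, which gives the second claim.
\end{proof}

Since $d(r)\ge L(s)-2Nrs$ for all $s$, the function $d$ is convex on $[0,\min(n,p)]$. It is continuous, at $0$ by compactness, and positive for $r<\min(n,p)$. By Proposition~\ref{prop:ldp} it is the outage exponent of the channel, so no code has diversity gain above $d(r)$ \cite{zheng,yang}. A code is \emph{DMT-optimal} if it attains $d(r)$ for all $0<r<\min(n,p)$.

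For an $m\times\nu$ Gaussian matrix $H$, Lemma~\ref{lem:update} with $w=0$ gives, as $\varepsilon\to0$,
\begin{equation}\label{eq:delta}
\Pr\bigl(\|G_jH\|^2\le\varepsilon\bigr)=\varepsilon^{\delta_\nu+o(1)},\qquad
\delta_\nu=\min_{0\le b\le\min(\nu,m)}\bigl[(\nu-b)(m-b)+bp\bigr];
\end{equation}
see also \cite{yang2}. In particular $\delta_\nu$ is nondecreasing in $\nu$. Taking $a=w_j=0$ shows that $d(0)=np+N\delta_n$.

\subsection{Cancellation Between the Two Links}
The difference $\sI-\sW$ bounds how much cancellation can hurt a lattice satisfying \eqref{eq:nvd}. The next lemma is the key step. It shows that this loss can be ignored under the hypothesis
\begin{equation}\label{eq:hyp}
N\ge2\ \text{ and }\ \max(n,p)\ge2,\qquad\text{or}\qquad N=1\ \text{ and }\ p\ge n+3m-1 .
\end{equation}

\begin{lemma}\label{lem:exchange}
Assume \eqref{eq:hyp} and let $s\ge n$. Every configuration satisfies
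\[
\sC+n\sI+(s-n)\sW\ge L(s).
\]
\end{lemma}
\begin{proof}
Let $(a,b,w)$ and $(a',b',w')$ be the values of $(a,b_j,w_j)$ at $t$ and $1-t$. Put $e=a+b-w$ and $e'=a'+b'-w'$, so that $0\le e\le b$ and $0\le e'\le b'$. The left side equals $\sum_j\int_0^{1/2}\Psi\,dt$, where $\Psi=\Phi+(s-n)\Theta$ and
\begin{align*}
\Phi={}&\frac{(n-a)(p-a)+(n-a')(p-a')}N+(n-a'-b)(m-b)+(n-a-b')(m-b')\\
&+e(p-w)+e'(p-w')+n(a+w+a'+w'),\\
\Theta={}&\max(w,2w-b)+\max(w',2w'-b').
\end{align*}
Minimize $\Psi$ over the finitely many pairs of triples allowed by \eqref{eq:adm}. It suffices to find a minimizer with $ae=a'e'=0$. Indeed, it has $\Theta=a+w+a'+w'$. The configuration taking these values on the two halves of $(0,1)$, for every $j$, then has $\sC+s\sI=\frac N2\min\Psi$, and Lemma~\ref{lem:convex} applies.

\emph{Several relays.} Let $N\ge2$, take a minimizer with least $a+a'$, and suppose by symmetry that $a,e\ge1$. We obtain a contradiction by lowering $a$ without increasing $\Phi$ or $\Theta$. In the estimates we use $1/N\le1/2$.

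Once $a$ has been lowered to $\tilde a$, we may \emph{raise} the second triple. If $b'<m$, this replaces $(b',w')$ by $(b'+1,\min(w'+1,p))$. If $b'=m$, it does nothing. Raising adds at most $1$ to $\Theta$, and adds at most
\begin{equation}\label{eq:raise}
\tilde a+2b'+1-m-e'
\end{equation}
to $\Phi$. For $b'<m$, this is the exact change if $w'<p$, and exceeds it by $n-e'\ge0$ if $w'=p$. For $b'=m$ it is positive.

If $a\ge2$, replace the first triple by $(a-2,b-1,w-2)$. This lowers $\Theta$ by at least $2$, and adds to $\Phi$ at most
\begin{multline*}
(n+p-2a+2)+(n+m-a'-2b+1)+2(m-b')+(2e-2-p+w)-4n\\=3m-2n+1-a'-2b'-w .
\end{multline*}
Now raise. The total change of $\Phi$ is at most $2(m-n)-a'-e'-(w-a)\le0$.

Let $a=1$, so that $1\le w\le b$. Move A replaces the first triple by $(0,b,w)$. Move B replaces it by $(0,b,w-1)$ and raises. Neither increases $\Theta$, and they change $\Phi$ by at most
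\[
\Delta_A=m-b'+w-\frac{n+p+1}2,\qquad\Delta_B=\frac{n+p+1}2-2n+b'+e-e' .
\]
As $\Delta_A+\Delta_B=m+b+1-2n-e'$, one of the moves works unless $b=m=n$ and $e'=0$. In that case $a'=0$, $w'=b'$ and $\Delta_A+\Delta_B=1$. Three possibilities remain, and none of the moves used for them increases $\Theta$.
\begin{itemize}
\item If $w<p$, replace the first triple by $(0,n-1,w-1)$ and raise. This changes $\Phi$ by at most $\Delta_B-(p-w)\le-\Delta_A$. So this move or move A works.
\item If $w=p\ge2$, then $\Delta_B=b'+(3-n-p)/2$. Move B without raising changes $\Phi$ by at most $(n-p+1)/2-b'$. The two bounds add up to $2-p\le0$.
\item If $w=p=1$, then $n\ge2$ by \eqref{eq:hyp}, $b'\le1$ and $\Delta_B=b'+1-n/2$. Move B works if $b'=0$. It also works if $b'=1$, since \eqref{eq:raise} is then too large by $n$.
\end{itemize}

\emph{One relay.} Let $N=1$, take a minimizer with least $b+b'$, and suppose that $a,e\ge1$. Consider replacing the first triple by $(a,b-1,w)$, or by $(a-1,b-1,w-1)$. These moves change $\Theta$ by at most $1$ and by $-1$. Their changes of $\Phi$ add up to
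\[
n+3m-p+2-2a'-2b-b'-e\le n+3m-1-p\le0 .
\]
One of them therefore does not increase $\Psi$, a contradiction.
\end{proof}

\section{Fast-Decodable Distributed Space--Time Codes}\label{sec:main}
\subsection{Full-Rate Codes of Minimal Delay}

\begin{theorem}\label{thm:main}
Let $m\le n$ and assume \eqref{eq:hyp}. For almost every $U\in\mathcal U$, the full-rate code $\mathcal X_U$ of length $n$ and rank $4n^2N$ is DMT-optimal. Its decoding exponent is at most $3N$ if $n=1$, at most $12N$ if $n=2$, and at most $(4n^2-n)N$ for every $n$. If $n=1$, one can take $U=I$.
\end{theorem}
\begin{proof}
The exponents are those of Proposition~\ref{prop:exponent}. Fix $0<r<\min(n,p)$, put $x=2Nr$ and $u=\rho^{r/n}$, and write $Q_U$ for the function $Q$ of $\mathcal X_U$. For a fixed channel we make two observations on $\cE=\cE(\rho,u)$.

First, $\vol\cE$ is a constant times $u^{2n^2N}\prod_j(\det P_j)^{-n}\doteq\rho^{n(x-\sI)}$. By Lemma~\ref{lem:mean}, the proportion of $U$ for which $\cE$ contains a nonzero point of $U\Lambda$ is at most $\rho^{-n(\sI-x)^++o(1)}$.

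Second, if $Y\in\cE$, then $Y_jY_j^\dagger\preceq uP_j^{-1}$. The diagonal blocks of $P_j^{-1}$ have determinants $\det P_{j,2}/\det P_j$ and $\det P_{j,1}/\det P_j$. Thus $\Nm(Y)\le\rho^{x-\sW+o(1)}$ by \eqref{eq:dets}. In view of \eqref{eq:nvd}, a nonzero lattice point in $\cE$ requires $\sW\le x+o(1)$.

Averaging over the channel with Proposition~\ref{prop:ldp}, we get
\[
\mathbb E_U\,Q_U(\rho,u)\le\rho^{-d^*+o(1)},\qquad d^*=\min\{\sC+n(\sI-x)^+:\sW\le x\}.
\]
Choose $s$ with $d(r)=L(s)-sx$ by Lemma~\ref{lem:convex}. If $s\le n$, then
\[
\sC+n(\sI-x)^+\ge\sC+s(\sI-x)\ge d(r).
\]
If $s>n$ and $\sW\le x$, then Lemma~\ref{lem:exchange} gives
\[
\sC+n(\sI-x)^+\ge\sC+n(\sI-x)+(s-n)(\sW-x)\ge d(r).
\]
Hence $d^*\ge d(r)$.

By Markov's inequality and the Borel--Cantelli lemma, almost every $U$ satisfies $Q_U(\rho,\rho^{r/n})\le\rho^{-d(r)+o(1)}$ along $\rho=2^i$, for all rational $r$ at once. This extends to all $\rho$ and $r$, because $Q_U$ is monotone and $d$ is continuous. Since $q^2\doteq\rho^{r/n}$, DMT-optimality follows from \eqref{eq:error}.

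Finally let $n=1$. Choose such a $U$ with $|U_{j,1}|\ge|U_{j,2}|$ for all $j$, and put $H_j'=H_jU_{j,1}/U_{j,2}$. If $Z\in\cE(\rho,u)$ for the channel $(F,G_j,H_j')$, then $UZ\in\cE(\rho,9u/4)$ for the channel $(F,G_j,H_j)$. The variance of $H_j'$ lies in $[1,9]$, so the standard Gaussian density is at most $9$ times its density. Therefore $Q_I(\rho,u)\le9^NQ_U(\rho,9u/4)$, and $\mathcal X_I$ is DMT-optimal.
\end{proof}

\begin{example}
Let $n=m=1$, $N=2$, $p\ge2$, $\mathbf E=\mathbb Q(\sqrt5)$ and $\theta=2$. For $y,z\in\mathbb Z[\imath,\frac{1+\sqrt5}2]$ and $\eta:\sqrt5\mapsto-\sqrt5$, the source sends
\[
y+\sqrt2z,\quad y-\sqrt2z,\quad\eta(y)+\sqrt2\eta(z),\quad\eta(y)-\sqrt2\eta(z)
\]
in four channel uses. Given $z$, the real and imaginary parts of $y$ are decoded separately. The code is DMT-optimal with complexity $|S|^6$. The code of \cite[Ex.~1]{barreal} has the same rate, takes eight channel uses and has complexity $|S|^{10}$.
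\end{example}

\begin{example}
For $n=2$ and $N=3$, take $\theta=17$ and the cubic subfield $\mathbf E$ of $\mathbb Q(\zeta_{31})$, in which $2$ splits. For almost every $U$, the code is DMT-optimal for $m\le2$ and every $p$. Its complexity is $|S|^{36}$, whereas the corresponding code of \cite{yang} has rank $96$.
\end{example}

\begin{remark}
For $n=1$, under \eqref{eq:hyp}, fixed gains are no restriction. Handing the relay observations to the destination amounts to setting $w_j=a+b_j$. The tradeoff is then the lower convex envelope of $(0,N+p)$, $(1/2,p)$ and $(1,0)$, whose slopes are at most $2N(p-1)$ in absolute value. Each unit of $a+b_j-w_j$ lowers $\sI$ by one and adds at least $p-1$ to $\sC$. So this envelope equals $d$, and no processing at the relays can improve on it.
\end{remark}

\subsection{Lower Bounds}
Fix a weight matrix $B$ of a linear code of rate $R$. The codewords split into pairs that differ by $2B$. If $\|F\|^2$ and all $\|G_jH_jB_{j,1}\|^2$ are at most $q^2/\rho$, the two members of a pair are received at bounded distance, and the error probability is bounded below. By \eqref{eq:delta}, the diversity gain is therefore at most
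\begin{equation}\label{eq:pair}
\Bigl(np+\sum_j\delta_{\rk B_{j,1}}\Bigr)\Bigl(1-\frac{4r}R\Bigr)^+ .
\end{equation}
We combine this with a rectangular version of the dimension count in \cite{berhuy}.

\begin{theorem}\label{thm:lower}
Let $p\ge n$. Every DMT-optimal linear code is full-rate, has length $T\ge n$, and has decoding exponent $\kappa\ge3n^2N$. Moreover, for any $p$, a full-rate code whose weight matrices have all blocks of rank $2n$ has $\kappa\ge4n^2N$.
\end{theorem}
\begin{proof}
Since $d(r)>0$ for $r<n$, the bound \eqref{eq:pair} forces $R=4n$. In the minimum defining $\delta_n$, passing from $b=m-1$ to $b=m$ adds $p-n+m-1\ge0$. So the minimum is attained at some $b<m$, and the same $b$ shows that $\delta_{n-1}<\delta_n$. Letting $r\to0$ in \eqref{eq:pair} now gives $\rk B_{j,1}=n$ for every weight matrix $B$ and every $j$. In particular $T\ge n$.

A tuple $B'$ is mutually orthogonal to $B$ exactly when $\operatorname{Re}\tr(B_j'^\dagger PB_j)=0$ for all $j$ and all Hermitian $P$ of size $2n$. On Hermitian matrices, the map $P\mapsto PB_j$ has a kernel of dimension $(2n-\rk B_j)^2$. These $B'$ thus form a real subspace of codimension
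\[
\sum_j\bigl(4n^2-(2n-\rk B_j)^2\bigr).
\]
This is at least $3n^2N$, and equals $4n^2N$ if all blocks have rank $2n$. The weight matrices of a full-rate code form a basis of the whole space, so at least that many of them lie outside the subspace. Apart from $B$ itself, they belong to neighbors of the symbol of $B$. Apply this to the symbol that is eliminated first.
\end{proof}

Under \eqref{eq:hyp} and for $p\ge n$, the least decoding exponent of a DMT-optimal linear code is therefore exactly $3N$ for $n=1$, and exactly $12N$ for $n=2$.

\subsection{A Single Antenna at Every Terminal}
For $n=m=p=1$ we have $d(r)=1-r+N(1-2r)^+$ \cite{azarian}. Lemma~\ref{lem:exchange} excludes this case. We instead couple two codes of length one through four real symbols.

\begin{theorem}\label{thm:siso}
For $n=m=p=1$ and every $N$, there is a DMT-optimal full-rate code of length $2$ with $\kappa\le3N+2$.
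\end{theorem}
\begin{proof}
Write a column of a codeword as $(x,y)\in\mathbb C^N\times\mathbb C^N$, where $x_j,y_j$ are sent in the two halves of frame $j$. Let $\mathbf E$ be totally real of degree $N$, and let $\Lambda_0\subset\mathbb C^N$ be the image of $\mathcal O_{\mathbf E}[\imath]$ under $(\sigma_j)_j$. For $v_1,\dots,v_{N-1}\in\mathbb C^N$ put
\[
\Lambda_1=\Bigl\{(x,y):y\in\mathbb Z[\imath]^{N-1}\times\{0\},\ x\in\Lambda_0+\sum_{j<N}y_jv_j\Bigr\}.
\]
The code lattice is $\Lambda_1^2+\mathbb Z[\imath]C_1+\mathbb Z[\imath]C_2$ with its natural basis, where $C_1,C_2$ have $y_N$-rows $(1,0)$ and $(0,1)$. Given the four real coefficients of $C_1,C_2$, the two columns decouple. Given $y$ in one column, so do the real and imaginary parts of $\Lambda_0$. Hence $\kappa\le4+(2N-2)+N$.

Choose the $v_j$ independently and uniformly modulo $\Lambda_0$, and then the remaining parts of $C_1,C_2$ independently and uniformly modulo $\Lambda_1^2$. Let $\cE=\cE(\rho,u)$ with $u=\rho^r$. We use that the sum of a nonnegative, radially nonincreasing function over the nonzero points of a fixed lattice is at most a constant times its integral.

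\emph{Points with $y_N$-row $c\ne0$.} They form a uniformly distributed coset of $\Lambda_1^2$. Their expected number in $\cE$ is proportional to the volume of the slice of $\cE$ at $c$, a nonincreasing function of $\|c\|$. The sum over $c$ is $O(\vol\cE)\doteq\rho^{2(2Nr-\sI)}$. The slopes of $d$ are at most $4N$ in absolute value, so $\sC+2(\sI-2Nr)^+\ge d(r)$.

\emph{Points with $y_N$-row zero.} Some column is a nonzero $(x,y)\in\Lambda_1$. Let $J$ be the support of $y$ and $K=N+|J|\le2N-1$. Put $\rho^\alpha=1+\rho|F|^2$ and $\rho^{\beta_j}=1+\rho|G_jH_j|^2$. These exponents have rate function $N+1-\alpha-\sum_j\beta_j$ on $[0,1]^{N+1}$. Define $\sI_J$ by
\[
\rho^{\sI_J}=\prod_{j\in J}\det P_j\prod_{j\notin J}P_{j,1},\qquad\text{so that}\quad\sI_J\ge\max\Bigl(K\alpha,\sum_j\beta_j\Bigr).
\]
For a fixed channel, such a point lies in $\cE$ with probability $O(\rho^{-(\sI_J-Kr)^+})$. For $J\ne\emptyset$ this follows by slicing in each frame separately, and for $J=\emptyset$ from $\prod_j|x_j|\ge1$.

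For large $u$, the expected number of nonzero points of $\Lambda_1$ with $\|y\|^2\le u$ and $\|x\|^2\le1/u$ is $O(u^{N-1}u^{-N})$. By the Borel--Cantelli lemma along $u=2^i$, almost surely the nonzero points with $\|y\|^2\le u$ have $\|x\|^2\ge1/(2u)$ for all large $u$. In $\cE$ we have $\rho^\alpha\|x\|^2\le u$, so only channels with $\alpha\le2r+o(1)$ matter. For $\alpha\le2r$,
\[
N+1-\alpha-\sum_j\beta_j+(\sI_J-Kr)^+\ge\max\{N+1-(2N+1)r,\ 1-r\}=d(r),
\]
where the two bounds use $\sI_J\ge\sum_j\beta_j$ and $\sI_J\ge K\alpha$, respectively.

Both kinds of points thus contribute at most $\rho^{-d(r)+o(1)}$ on average. As in Theorem~\ref{thm:main}, almost every choice gives a DMT-optimal code.
\end{proof}

\subsection{Codes of Rate Two}
We end with the rate of \cite[Thm.~2]{barreal}. Here the familiar Alamouti design over a totally real field already does best, even with the source silent in the second half of each frame.

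\begin{proposition}\label{prop:two}
Let $n=2$ and let $N,p$ be arbitrary. There is a $4$-group decodable code of rate $2$ rscu and length $2$ with $\kappa=N$ and diversity gain $d(0)(1-2r)$ for $0\le r\le1/2$. No linear code of this rate has a larger diversity gain, and every one with full diversity $d(0)$ has $\kappa\ge N$.
\end{proposition}
\begin{proof}
Let $\mathbf E$ be totally real of degree $N$. For $z_1,\dots,z_4\in\mathcal O_{\mathbf E}$ put $X_{j,2}=0$ and
\[
X_{j,1}=\sigma_j(z_1)+\sigma_j(z_2)\mathbf i+\sigma_j(z_3)\mathbf j+\sigma_j(z_4)\mathbf k .
\]
The $z_i$ give four mutually orthogonal groups of size $N$. We have $X_{j,1}X_{j,1}^\dagger=\sigma_j(\sum_iz_i^2)I$, and the product of these $N$ scalars is at least $1$ if $X\ne0$. By \eqref{eq:error}, an error requires $\prod_j\tr P_{j,1}\le\rho^{2Nr+o(1)}$. Put $\rho^\alpha=1+\rho\|F\|^2$ and $\rho^{\beta_j}=1+\rho\|G_jH_j\|^2$. Up to $o(1)$, the condition implies $\alpha\le2r$ and $\sum_j\beta_j\le2Nr$. By \eqref{eq:delta}, the exponent of this event is at least the least value of $np(1-\alpha)+\delta_n\sum_j(1-\beta_j)$, which is $d(0)(1-2r)$. The matching upper bound is \eqref{eq:pair}.

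By \eqref{eq:pair} again, full diversity forces $B_{1,1}\ne0$ for every weight matrix. Choose a row vector $h$ with all $hB_{1,1}\ne0$. Mutually orthogonal weight matrices give orthogonal vectors $hB_{1,1}$ in $\mathbb R^{2T}$, so at most $2T$ of them are pairwise mutually orthogonal. Greedy coloring in the reverse order of elimination splits the $2NT$ weight matrices into $\kappa$ such classes. Hence $\kappa\ge N$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}
The optimal DMT of the Rayleigh NAF channel can be achieved with half the usual delay, and with a decoding exponent below that of every full-rate code with square NVD blocks. For $N\ge2$, $n_d\ge2$ and $n_s\le2$, the least exponent is exactly $3n_s^2N$.

Some cases are not settled. For $n_d\ge n_s\ge3$ and $N\ge2$, the least exponent is only located between $3n_s^2N$ and $(4n_s^2-n_s)N$. For single-antenna terminals it lies between $3N$ and $3N+2$. Theorem~\ref{thm:main} leaves out one relay with few destination antennas, and the bound $3n_s^2N$ is not claimed for $n_d<n_s$. For $n_s\ge2$ we have not exhibited a specific good $U$.

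The lower bounds concern junction tree decoders, including conditional group decoders, and not arbitrary algorithms. Unlike the NVD criterion, our analysis uses the fading distribution, and it says nothing about the coding gain at finite signal-to-noise ratio.

\end{document}
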